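\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
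\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title[Homogeneous and Solvable Quasi-Einstein Manifolds]{On Homogeneous and Solvable Quasi-Einstein Manifolds with Arbitrary Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quasi-Einstein manifolds $(M,g,X)$ with $g$ homogeneous, without assuming that $X$ is invariant. We prove that on any connected quasi-Einstein manifold on which $X$ is not locally a gradient, \emph{every Killing field preserves $X$}. It follows that on a homogeneous manifold the equation has at most two solutions $X$, both invariant, unless the manifold is the product of an Einstein manifold with a line or a hyperbolic space. In particular, every left-invariant quasi-Einstein metric on a connected Lie group admits a left-invariant $X$, which answers a question of Valiyakath. We then classify the non-flat left-invariant quasi-Einstein metrics on unimodular solvable Lie groups, with no assumption on the adjoint action and with $X$ an arbitrary vector field on an open subset. Finally, for every $m>0$ we construct non-unimodular solvable examples in which $X$ is neither Killing nor locally a gradient.
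\end{abstract}
\maketitle

\section{Introduction}

Many homogeneous spaces carry no invariant Einstein metric. For instance, a left-invariant Einstein metric on a unimodular solvable Lie group is flat \cite{Dotti}. Some of these groups do satisfy a weaker equation, which arises from warped products and from the horizons of extremal black holes.

\begin{defn}
Let $m\neq0$ and $\lambda$ be real numbers. A Riemannian manifold $(M,g)$ with a vector field $X$ is \emph{$m$-quasi-Einstein} with constant $\lambda$ if
\begin{equation}\label{QE}
\Ric+\frac12\cL_Xg-\frac1mX^*\otimes X^*=\lambda g,
\end{equation}
where $X^*=g(X,\cdot)$. We call $X$ \emph{closed} if $dX^*\equiv0$. Following \cite{Val}, a solution on a Lie group is \emph{totally left-invariant} if $g$ and $X$ are both left-invariant.
\end{defn}

The case $m=2$ is the equation of near-horizon geometries \cite{KL}. All manifolds and groups in this paper are connected.

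Valiyakath \cite{Val} proved that the Heisenberg groups are the only non-Abelian nilpotent groups with a totally left-invariant solution. She also classified such solutions on unimodular solvable groups when $\ad_a$ is normal for all $a$ orthogonal to the nilradical. Without normality, Araujo and Valiyakath \cite{AV} bounded the dimension of the center of the nilradical, and settled the almost Abelian case and dimensions up to five. Cochran, Valiyakath and Wylie \cite{CVW} obtained further classifications in dimensions four and five when $X$ is Killing.

All of these results restrict $X$. Left-invariance of $X$ is known to be automatic on compact groups \cite{CLZ}, and more generally when $X$ descends to a compact quotient \cite{Lim,Val}. Gradient solutions on homogeneous spaces are also well understood \cite{HPW2,Laf,PW,BFGM}. In general, however, $g$ may have symmetries that do not obviously preserve $X$. Whether every left-invariant quasi-Einstein metric is totally left-invariant was asked in \cite{Val}, and is recorded as open in \cite{AV}, even for nilpotent groups.

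We settle this question by means of a local theorem, which needs neither homogeneity nor completeness.

\begin{thm}\label{thm:inherit}
Let $(M,g,X)$ be $m$-quasi-Einstein. If $X$ is not closed, then $[Y,X]=0$ for every Killing field $Y$ of $g$.
\end{thm}

For surfaces, it is known that a Killing field preserves $X$ unless the curvature is constant; see \cite{CDKL} and \cite[Appendix C]{CD}. For compact near-horizon geometries, the particular Killing field constructed by Dunajski and Lucietti is known to preserve $X$ \cite{DL,CDKL}.

For $\kappa>0$, let $\bH^k_\kappa$ be the hyperbolic space of curvature $-\kappa^2$, with $\bH^1_\kappa=\bR$. We write $\Isom_0(M)$ for the identity component of the isometry group.

\begin{thm}\label{thm:homog}
Let $(M,g)$ be homogeneous, and fix $m\ne0$ and $\lambda$. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item Equation \eqref{QE} has at most two solutions $X$ on $M$, and each is invariant under $\Isom_0(M)$.
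\item $M$ is isometric to $N\times\bH^k_\kappa$ with $k\geq1$, where $\lambda=-(m+k-1)\kappa^2$ and $N$ is a homogeneous manifold, possibly a point, with $\Ric_N=\lambda g_N$. The solutions are the fields $X=-m\nabla\log w$, where $w=\cosh(\kappa\operatorname{dist}(o,\cdot))$ for a point $o\in\bH^k_\kappa$, or $w=e^{\kappa b}$ for a Busemann function $b$ of $\bH^k_\kappa$.
\end{enumerate}
\end{thm}

The number two is attained on the Heisenberg group. Case (ii) shows that the hypothesis on $X$ in Theorem~\ref{thm:inherit} cannot be dropped. On a Lie group, even case (ii) contains a left-invariant solution.

\begin{cor}\label{cor:Lie}
If a left-invariant metric on a Lie group satisfies \eqref{QE} for some vector field, then it satisfies \eqref{QE}, with the same $m$ and $\lambda$, for a left-invariant vector field.
\end{cor}

Our classification removes both the invariance of $X$ and the normality of $\ad_a$ from the main theorem of \cite{Val}. Here $\sym$ denotes the symmetric part, and $\|B\|^2=\tr B^tB$.

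\begin{thm}\label{thm:class}
Let $S$ be a unimodular solvable Lie group with a non-flat left-invariant metric, and let $X$ be any vector field on a non-empty connected open subset of $S$. Then $X$ satisfies \eqref{QE} if and only if the Lie algebra has an orthogonal decomposition $\fs=\fa\oplus\fv\oplus\bR z$, with $z$ a central unit vector and
\begin{equation}\label{brackets}
[a,a']=\ip{Ba}{a'}z,\qquad[a,v]=\psi(a)v,\qquad[v,v']=c\ip{Iv}{v'}z
\end{equation}
for $a,a'\in\fa$ and $v,v'\in\fv$, such that:
\begin{enumerate}[(i)]
\item $c>0$, $I$ is an orthogonal complex structure on $\fv$, and $B$ is a skew-symmetric operator on $\fa$;
\item the $\psi(a)$ are commuting normal operators on $\fv$ with $\psi(a)^tI+I\psi(a)=0$;
\item $2\|\sym\psi(a)\|^2+|Ba|^2=c^2|a|^2$ for all $a\in\fa$;
\item $m>0$, $\lambda=-\frac12c^2$, and $X$ is the restriction of one of the left-invariant fields
\[
\pm\tfrac12\sqrt{m\big(c^2(\dim\fv+2)+\|B\|^2\big)}\;z.
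\]
\end{enumerate}
\end{thm}

The groups found in \cite{Val} have $B=0$. Those with $B\neq0$ need not be standard; see Remark~\ref{rmk:nonstandard}. In the nilpotent case we obtain the following, which in particular excludes non-invariant solutions on the three-dimensional Heisenberg group, a case left open in \cite{Val}.

\begin{cor}\label{cor:nil}
A left-invariant metric on a non-Abelian nilpotent Lie group satisfies \eqref{QE} on some open set, for some $X$ and $\lambda$, if and only if $m>0$ and the Lie algebra has an orthonormal basis $\{x_i,y_i,z\}$ whose only non-zero brackets are $[x_i,y_i]=cz$. On a connected open set, $X$ is then a constant multiple of $z$, unique up to sign.
\end{cor}

Since these statements are local, they apply to every manifold locally isometric to such a group, compact or not.

One might expect that on an arbitrary solvable group $X$ is either Killing, as above, or closed, as in \cite{HPW2}. This fails for every $m>0$, including the near-horizon value $m=2$.

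\begin{thm}\label{thm:examples}
For every $m>0$ and $n\geq5$, there is a totally left-invariant $m$-quasi-Einstein solvable Lie group of dimension $n$ on which $X$ is neither Killing nor closed.
\end{thm}

Our examples have rank two. For rank-one extensions, fields of this type form one of the cases of \cite[Theorem C]{AV}. We do not classify the non-unimodular solutions, although Theorem~\ref{thm:homog} reduces that problem to an algebraic one.

\section{Preliminaries}

\subsection{The quasi-Einstein equation as a first-order system}
We write $\ip{\cdot}{\cdot}$ for $g$, and use it to identify vectors with one-forms and bilinear forms with operators. Our curvature convention is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. Put
\[
\theta=-\frac1mX^*,\qquad q=\frac1m(\Ric-\lambda g),\qquad F=\frac12d\theta.
\]
Then \eqref{QE} is equivalent to
\begin{equation}\label{dtheta}
(\nabla_a\theta)(b)=q(a,b)-\theta(a)\theta(b)+F(a,b).
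\end{equation}
We regard $g,m,\lambda$ as fixed and call $\theta$ a \emph{solution}. Since isometries preserve $q$, they permute the solutions. For a positive function $w$, the form $d\log w$ is a solution if and only if $\Hess w=wq$. Along a geodesic $\gamma$, the function $u=\theta(\dot\gamma)$ satisfies the Riccati equation (compare \cite{Lim})
\begin{equation}\label{riccati}
u'=-u^2+q(\dot\gamma,\dot\gamma).
\end{equation}

The system closes after one prolongation, as in \cite{NR}.

\begin{lemma}
Every solution satisfies
\begin{equation}\label{dF}
(\nabla_cF)(a,b)=-2\theta(c)F(a,b)+\theta(a)F(b,c)-\theta(b)F(a,c)+T(a,b,c),
\end{equation}
where $T$ is the following affine function of $\theta$:
\[
T(a,b,c)=(\nabla_aq)(b,c)-(\nabla_bq)(a,c)+\theta(a)q(b,c)-\theta(b)q(a,c)-\ip{R(a,b)\theta}{c}.
\]
\end{lemma}
\begin{proof}
Let $h=q-\theta\otimes\theta$, so that $\nabla\theta=h+F$. Since $dF=0$, we have $(\nabla_aF)(b,c)-(\nabla_bF)(a,c)=-(\nabla_cF)(a,b)$. The Ricci identity therefore gives
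\[
(\nabla_cF)(a,b)=(\nabla_ah)(b,c)-(\nabla_bh)(a,c)-\ip{R(a,b)\theta}{c}.
\]
Expand $\nabla h$ using \eqref{dtheta}. The terms cubic in $\theta$ cancel, leaving \eqref{dF}.
\end{proof}

\subsection{Left-invariant metrics}
Let $\{e_i\}$ be an orthonormal basis of a metric Lie algebra, and define $H$ by $\ip Hx=\tr\ad_x$. By \cite[7.38]{Besse},
\begin{equation}\label{ricci}
\begin{aligned}
\Ric(x,y)={}&-\frac12\tr(\ad_x^t\ad_y)-\frac12\tr(\ad_x\ad_y)\\
&+\frac14\sum_{i,j}\ip{[e_i,e_j]}{x}\ip{[e_i,e_j]}{y}-\ip{(\sym\ad_H)x}{y}.
\end{aligned}
\end{equation}
The group is unimodular exactly when $H=0$. For a left-invariant field $X$ we have $\frac12\cL_Xg=-\sym\ad_X$, and hence $\dv X=-\ip HX$.

\begin{thm}[\cite{Dotti}, {\cite[Theorem 3.1]{Milnor}}]\label{thm:DM}
A non-flat left-invariant metric on a solvable Lie group has negative scalar curvature. If the group is unimodular, such a metric is not Einstein.
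\end{thm}

The next lemma is \cite[Corollary 2.6]{Lim}. We include a short proof.

\begin{lemma}\label{lem:killing}
On a unimodular Lie group with a left-invariant metric, every left-invariant solution is Killing.
\end{lemma}
\begin{proof}
The scalar curvature is constant, so $\dv q=0$. Let $h=\sym\nabla\theta$. As $|\theta|$ is constant, $h(\theta,\theta)=0$. The field $q\theta$ is left-invariant, so
\[
0=\dv(q\theta)=\ip qh=\ip{h+\theta\otimes\theta}{h}=\|h\|^2.\qedhere
\]
\end{proof}

\section{Killing fields of quasi-Einstein manifolds}

The main step is to show that $d\theta$ cannot vary in a continuous family of solutions. We derive two polynomial constraints on $(\theta,F)$ and show that they bound $F$, even when $\theta$ and $F$ are allowed to be complex.

\begin{prop}\label{prop:finite}
Fix $p\in M$. As $\theta$ ranges over all solutions defined near $p$, the two-form $F_p$ takes only finitely many values.
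\end{prop}
\begin{proof}
Let $\cP^{i,j}$ denote the polynomials in the components of $\theta$ and $F$, of degree at most $i$ in $\theta$ and at most $j$ in $F$, whose coefficients are smooth functions that do not depend on the solution. Thus $T\in\cP^{1,0}$, and $\nabla T\in\cP^{2,0}+\cP^{0,1}$ by \eqref{dtheta}.

\smallskip\noindent\emph{Step 1: the first constraint.} For any vectors $v,e$, equation \eqref{dF} gives
\begin{equation}\label{special}
\begin{aligned}
(\nabla_vF)(v,e)&=-3\theta(v)F(v,e)+T(v,e,v),\\
(\nabla_eF)(v,e)&=-3\theta(e)F(v,e)+T(v,e,e).
\end{aligned}
\end{equation}
Differentiate the second identity covariantly along $v$ and the first along $e$, and subtract. The two terms $9\theta(v)\theta(e)F(v,e)$ cancel. Modulo $\cP^{2,0}+\cP^{0,1}$ we obtain
\[
(\nabla^2_{v,e}F-\nabla^2_{e,v}F)(v,e)\equiv-3\,d\theta(v,e)F(v,e)=-6F(v,e)^2.
\]
By the Ricci identity, the left side lies in $\cP^{0,1}$. Hence, at every point,
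\begin{equation}\label{first}
F(v,e)^2\in\cP^{2,0}+\cP^{0,1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the second constraint.} Given $v,e\in T_pM$, extend them by parallel transport along the geodesic with initial velocity $v$, and take components in a parallel frame. Put $u=\theta(v)$ and $f=F(v,e)$. By \eqref{dtheta}--\eqref{dF} and \eqref{special},
\[
\theta'+u\theta\in\cP^{0,1},\qquad F'\in\cP^{1,1},\qquad u'+u^2\in\cP^{0,0},\qquad f'+3uf\in\cP^{1,0}.
\]
Let $\cD=\frac{d}{dt}+2u$. When $\cD$ is applied to a homogeneous quadratic polynomial in $\theta$, the cubic terms cancel. Consequently
\[
\cD\cP^{2,0}\subset\cP^{2,0}+\cP^{1,1},\qquad\cD\cP^{0,1}\subset\cP^{1,1},\qquad\cD\cP^{1,1}\subset\cP^{2,1}+\cP^{0,2}.
\]
We also have
\[
\cD(f^2)+4uf^2\in\cP^{1,1},\qquad\cD(uf^2)+5u^2f^2\in\cP^{2,1}+\cP^{0,2}.
\]
Applying $\cD$ to \eqref{first} thus gives $uf^2\in\cP^{2,0}+\cP^{1,1}$. Applying it once more gives
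\begin{equation}\label{second}
\theta(v)^2F(v,e)^2\in\cP^{2,1}+\cP^{0,2}.
\end{equation}

\smallskip\noindent\emph{Step 3: complexification.} At $p$, the relations \eqref{first} and \eqref{second} are polynomial equations for $(\theta_p,F_p)$. Their coefficients depend polynomially on $v,e\in T_pM$ and do not depend on the solution. Let
\[
\cV\subset(T_p^*M\oplus\Lambda^2T_p^*M)\otimes\bC
\]
be the complex algebraic set defined by these equations for all real $v,e$.

There is an $\epsilon>0$ such that, for all complex $\theta$ and $F$,
\[
\max_{|v|=|e|=1}|F(v,e)|\geq\epsilon|F|,\qquad\max_{|v|=|e|=1}|\theta(v)F(v,e)|\geq\epsilon|\theta||F|,
\]
where $v,e$ are real. This follows from compactness of the unit spheres, since a product of non-zero complex polynomials cannot vanish on all real vectors. So there is a constant $C$ such that, on $\cV$,
\[
|F|^2\leq C(1+|\theta|^2+|F|),\qquad|\theta|^2|F|^2\leq C\big((1+|\theta|^2)(1+|F|)+|F|^2\big).
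\]
The first inequality gives $|F|^2\leq C'(1+|\theta|^2)$, which bounds $F$ where $|\theta|\leq1$. Where $|\theta|\geq1$, insert it in the last term of the second inequality and divide by $|\theta|^2$, to get $|F|^2\leq C''(1+|F|)$. Hence $F$ is bounded on $\cV$.

By Chevalley's theorem, the image of a complex algebraic set under a polynomial function is finite or cofinite in $\bC$. Each component of $F$ therefore takes finitely many values on $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inherit}]
Let $\phi_t$ be the local flow of $Y$. For each $p$ and small $t$, the form $\phi_t^*\theta$ is a solution near $p$. By Proposition~\ref{prop:finite}, the continuous curve $t\mapsto(\phi_t^*F)_p$ is constant. Hence $\cL_YF=0$.

Put $\eta=\cL_Y\theta$. The operator $\cL_Y$ commutes with $\nabla$ and annihilates $g$, $q$ and $R$. Applying it to \eqref{dtheta} gives
\begin{equation}\label{deta}
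(\nabla_a\eta)(b)=-\eta(a)\theta(b)-\theta(a)\eta(b).
\end{equation}
Along any curve this is a linear ordinary differential equation, so $\eta$ vanishes either everywhere or nowhere. Suppose it vanishes nowhere. We show that $F\equiv0$.

By \eqref{deta}, $\eta$ is closed and the leaves of $\ker\eta$ are totally geodesic hypersurfaces. The Codazzi equation gives $\Ric(\eta,b)=0$, and hence $q(\eta,b)=0$, for all $b\perp\eta$. Now apply $\cL_Y$ to \eqref{dF} and then set $c=\eta$. The curvature term drops out, and we find
\[
0=-2|\eta|^2F(a,b)+\eta(a)(F+q)(b,\eta)-\eta(b)(F+q)(a,\eta).
\]
For $a,b\perp\eta$ this says $F(a,b)=0$. For $a=\eta$ and $b\perp\eta$ it says $3|\eta|^2F(\eta,b)=0$. Thus $F\equiv0$, contrary to the hypothesis. So $\eta=0$, that is, $[Y,X]=0$.
\end{proof}

\section{Structure of quasi-Einstein homogeneous spaces}

Theorem~\ref{thm:inherit} leaves the closed solutions, which are governed by the vector space
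\[
\cW=\{w\in C^\infty(M):\Hess w=wq\}.
\]
An element of $\cW$ is determined by its value and gradient at one point. This space was studied by He, Petersen and Wylie \cite{HPW1,HPW2,PW}. The next lemma is a version of their structure results, and uses their distribution $D$. We prove it in the form we need, for all $m\ne0$.

\begin{lemma}\label{lem:closed}
Let $M$ be simply connected and homogeneous, with $\cW\neq0$. Then one of the following holds.
\begin{enumerate}[(a)]
\item There is a closed solution $\zeta$, invariant under all isometries, and $d\log w=\zeta$ for every positive $w\in\cW$.
\item $M=N\times E$ with $\dim E\geq1$, and $q=\sigma g_E$ for a constant $\sigma\neq0$. The factor $E$ is a line or has constant curvature $-\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The isometry group acts on $\cW$, so at each point some element of $\cW$ is non-zero. Let
\[
D_p=\{\nabla w(p):w\in\cW,\ w(p)=0\},
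\]
and let $\perp$ denote the component orthogonal to $D$. There is a unique vector field $\zeta\perp D$ with $(\nabla w)^\perp=w\zeta$ for all $w\in\cW$. Both $D$ and $\zeta$ are invariant under isometries. In particular they are smooth, and $|\zeta|$ is constant. If $D=0$, then $dw=w\zeta$ for all $w\in\cW$, and (a) holds. Assume $D\neq0$.

Let $0\neq\nu\in D_p$. Choose $w_1,w_2\in\cW$ with $w_1(p)=1$, $w_2(p)=0$ and $\nabla w_2(p)=\nu$. Differentiating $\Hess w_2=w_2q$ at $p$ gives
\begin{equation}\label{Rnu}
R(a,b)\nu=\ip\nu a\,qb-\ip\nu b\,qa.
\end{equation}
Pairing with $\nu$ shows that $\nu\wedge q\nu=0$. So $q$ acts on $D$ as a scalar $\sigma$, which is constant by homogeneity.

The field $K=w_1\nabla w_2-w_2\nabla w_1$ is a section of $D$, with $K_p=\nu$ and $\nabla_aK=dw_1(a)\nabla w_2-dw_2(a)\nabla w_1$. Since $(\nabla_a\nu)^\perp$ is tensorial in sections $\nu$ of $D$, every such section satisfies
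\begin{equation}\label{umbilic}
(\nabla_a\nu)^\perp=-\ip\nu a\zeta,\qquad\text{and hence}\qquad\ip{\nabla_a\zeta}{\nu}=|\zeta|^2\ip a\nu.
\end{equation}
For $w\in\cW$, let $\Psi_w=\nabla w-w\zeta$, a section of $D$. By \eqref{umbilic},
\begin{equation}\label{Psi}
d|\Psi_w|^2=2(\sigma-|\zeta|^2)\,w\,(dw-w\zeta).
\end{equation}

Suppose $\sigma=|\zeta|^2$. Then each $|\Psi_w|$ is constant. We may choose $w_1$ with $\Psi_{w_1}(p)=0$, and then $dw_1=w_1\zeta$ everywhere. So $w_1>0$, and $\zeta=d\log w_1$ is a closed solution. For any $w\in\cW$ the field $\Psi_w$ is complete, and $w$ has constant derivative $|\Psi_w|^2$ along its flow. If $w>0$, this forces $\Psi_w=0$. Thus (a) holds.

Suppose $\sigma\neq|\zeta|^2$. By \eqref{Psi}, $w^2\zeta$ is closed for all $w\in\cW$. By polarization $w_1w_2\zeta$ is closed. Its differential at $p$ is $\nu\wedge\zeta$, so $\zeta=0$ and $\sigma\neq0$. By \eqref{umbilic}, $D$ is parallel, and de Rham's theorem gives $M=N\times E$ with $TE=D$. Since $\nabla w\in D$, all $w\in\cW$ are functions on $E$, so $q=\sigma g_E$. The curvature of $E$ is given by \eqref{Rnu}. Thus (b) holds.
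\end{proof}

Next we count the invariant solutions.

\begin{lemma}\label{lem:two}
At most two solutions are invariant under a given transitive group of isometries.
\end{lemma}
\begin{proof}
Suppose that $\theta_1,\theta_2,\theta_3$ are distinct invariant solutions. Put
\[
a=\theta_1-\theta_2,\quad\xi=\theta_1+\theta_2,\qquad b=\theta_1-\theta_3,\quad\xi'=\theta_1+\theta_3=\xi+a-b.
\]
All inner products of these fields are constant. By \eqref{dtheta},
\[
\ip{\nabla_ua}{v}+\ip{\nabla_va}{u}=-\ip\xi u\ip av-\ip au\ip\xi v,
\]
and likewise for $b$ and $\xi'$. Taking $u=v=a$ gives $\ip\xi a=0$, and similarly $\ip{\xi'}{b}=0$. So the $\theta_i$ have the same length. Taking $u=a$ now gives $\nabla_aa=-|a|^2\xi$. Moreover, $\ip\xi b=|b|^2-\ip ab$ and $\ip{\xi'}{a}=|a|^2-\ip ab$. Therefore
\[
0=\ip{\nabla_aa}{b}+\ip{a}{\nabla_ab}=-|a|^2\ip\xi b-\ip{\xi'}{a}\ip ab=\ip ab^2-|a|^2|b|^2.
\]
At each point, the $\theta_i$ are then three distinct collinear points of a sphere, which is impossible.
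\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
We first find the solutions on a product $N\times\bH^k_\kappa$ as in (ii), where $q=\kappa^2g_{\bH}$. Along a geodesic tangent to $N$, equation \eqref{riccati} reads $u'=-u^2$ on all of $\bR$, so $u=0$. Hence $\theta$ vanishes on $TN$. If $\theta$ were not closed, it would be invariant under $\Isom_0(M)$ by Theorem~\ref{thm:inherit}. It would then be zero if $k\geq2$, and a constant multiple of $dt$ if $k=1$, and so closed after all.

It follows that $\theta=d\log w$ for a positive function $w$ on $\bH^k_\kappa$ with $\Hess w=\kappa^2wg$. In the hyperboloid model, the linear functions on $\bR^{k,1}$ give $k+1$ independent solutions of this equation, and hence all of them. The positive ones come from timelike or null vectors. Up to scale, they are the two kinds of functions listed in (ii). In particular there are infinitely many solutions, so (i) and (ii) exclude each other.

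Now let $M$ be arbitrary. If every solution is invariant under $\Isom_0(M)$, then (i) holds by Lemma~\ref{lem:two}. Otherwise, let $\theta$ be a solution that is not invariant. It is closed by Theorem~\ref{thm:inherit}, so its lift to the universal cover $\widetilde M$ is $d\log w$ with $0<w\in\cW$. This lift is not invariant, so case (b) of Lemma~\ref{lem:closed} holds. Along unit speed geodesics of $E$ we have $w''=\sigma w$, and $w>0$ forces $\sigma=\kappa^2>0$. Thus $\widetilde M=\widetilde N\times\bH^k_\kappa$. The identity $q=\kappa^2g_\bH$ says that $\Ric_{\widetilde N}=\lambda g_{\widetilde N}$ and $\lambda=-(m+k-1)\kappa^2$.

It remains to descend to $M$. Isometries of $\widetilde M$ preserve $q$, so they act separately on the two factors. A deck transformation commutes with the transitive group generated by the lifted Killing fields of $M$. Its component on $\bH^k_\kappa$ therefore has constant displacement. If $k\geq2$, this component is the identity. If $k=1$, it is a translation that preserves the lift of $\theta$. That lift is $\kappa\tanh(\kappa(t-t_0))\,dt$, because the solutions $\pm\kappa\,dt$ are invariant. So the translation is trivial. In both cases $M=N\times\bH^k_\kappa$, with $N$ a quotient of $\widetilde N$. The factor $N$ is homogeneous because the isometries of $M$ preserve the splitting.
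\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lie}]
Let $G$ be the group. By Theorem~\ref{thm:homog} we may assume that $G$ is isometric to $N\times\bH^k_\kappa$ as in (ii). If $k=1$, the solutions $\pm\kappa\,dt$ are left-invariant. Let $k\geq2$. Left translations define a homomorphism $\pi:G\to SO_0(k,1)$ whose image is transitive on $\bH^k_\kappa$. If $\pi(G)$ preserves a null line in $\bR^{k,1}$, then it preserves the corresponding $w$ up to scale, and $d\log w$ is a left-invariant solution.

Suppose that it preserves no null line. Then it preserves no degenerate subspace. It also preserves no non-zero proper non-degenerate subspace, since that subspace or its orthogonal complement would cut out a non-empty proper invariant subset of $\bH^k_\kappa$. A connected Lie subgroup of $SO_0(k,1)$ that is irreducible on $\bR^{k,1}$ is the whole group \cite{DO}. So $\pi$ is onto.

Let $G_0$ be the identity component of $\ker\pi$. It acts freely, properly and isometrically on $N$, and $G/G_0$ acts transitively by isometries on $Q=G_0\backslash N$. The copy of $N$ through the identity of $G$ is $\pi^{-1}(SO(k))$. Hence $Q$ is a connected Lie group with Lie algebra $\mathfrak{so}(k)$, so it is compact or one-dimensional. But the Lie algebra $\mathfrak{so}(k,1)$ of $G/G_0$ is simple and non-compact, so it can act isometrically on such a manifold only trivially. Since $\dim Q>0$, this contradicts transitivity.
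\end{proof}

\begin{rmk}
No solution in case (ii) with $k\geq2$ is Killing. So, by Corollary~\ref{cor:Lie} and Lemma~\ref{lem:killing}, this case does not occur on unimodular Lie groups. On such a group every solution is therefore left-invariant and Killing, apart from $X=-m\kappa\tanh(\kappa(t-t_0))\,\partial_t$ on $N\times\bR$ with $N$ Einstein.
\end{rmk}

\section{Classification of quasi-Einstein unimodular solvable Lie groups}

In this section $S$ is a unimodular solvable Lie group with a left-invariant metric and Lie algebra $\fs$.

\subsection{Reduction to a central vector field}

\begin{lemma}\label{lem:parallel}
If $\nabla\Ric=0$, then $S$ is flat.
\end{lemma}
\begin{proof}
An eigenspace $\fe\subset\fs$ of $\Ric$ defines a parallel distribution. So it is a subalgebra, and the corresponding subgroup is Einstein. For $x\in\fe$ and $e\in\fe^\perp$ we have $\ip{[x,e]}{e}=-\ip{\nabla_ex}{e}=0$. Hence $\fe$ is unimodular, and it is flat by Theorem~\ref{thm:DM}. Thus $S$ is locally a product of flat factors.
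\end{proof}

\begin{prop}\label{prop:central}
Suppose $S$ is not flat, and $X$ satisfies \eqref{QE} on a non-empty connected open set $U$. Then $X$ is the restriction of a non-zero central element of $\fs$.
\end{prop}
\begin{proof}
Suppose $X$ is closed. On a small ball in the universal cover of $S$, we then have a positive solution of $\Hess w=wq$. The pair $(w,\nabla w)$ is parallel for the real analytic connection
\[
\nabla'_a(w,V)=\big(dw(a)-\ip Va,\ \nabla_aV-w\,qa\big).
\]
The local and restricted holonomy groups of an analytic connection agree \cite[Chapter II, \S10]{KN}, so $w$ extends to the whole universal cover. Apply Lemma~\ref{lem:closed}. In case (a), $\zeta$ is closed, and it is Killing by Lemma~\ref{lem:killing}. So $\zeta$ is parallel, and so is $q=\zeta\otimes\zeta$. In case (b), $q$ is again parallel. Both cases contradict Lemma~\ref{lem:parallel}.

Hence $X$ is not closed. By Theorem~\ref{thm:inherit}, it commutes on $U$ with all right-invariant fields, so its coefficients in a left-invariant frame are constant. It therefore extends to a left-invariant solution on $S$, and $\ad_X$ is skew-symmetric by Lemma~\ref{lem:killing}. The first two terms of \eqref{ricci} now cancel for $x=X$, so
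\[
\Ric(X)=\frac14\sum_{i,j}\ip{[e_i,e_j]}{X}[e_i,e_j].
\]
This vector lies in $[\fs,\fs]$. Its inner product with $X$ is positive, because $X$ is not closed. By \eqref{QE} it is a multiple of $X$. So $X\in[\fs,\fs]$, and $\ad_X$ is nilpotent. Being also skew-symmetric, $\ad_X$ vanishes.
\end{proof}

\subsection{The quotient by the center}
Let $z$ be a central unit vector, and identify the unimodular solvable Lie algebra $\fb=\fs/\bR z$ with $z^\perp$. Define a two-form $\omega$ and a skew-symmetric operator $J$ on $\fb$ by
\[
[x,y]=[x,y]_\fb+\omega(x,y)z,\qquad\omega(x,y)=\ip{Jx}{y}.
\]
The Jacobi identity of $\fs$ amounts to that of $\fb$ together with
\begin{equation}\label{cocycle}
\omega([x,y]_\fb,u)+\omega([y,u]_\fb,x)+\omega([u,x]_\fb,y)=0.
\end{equation}
Let $\{e_i\}$ be an orthonormal basis of $\fb$. By \eqref{ricci}, the field $X=\alpha z$ satisfies \eqref{QE} if and only if
\begin{gather}
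\Ric_\fb=\lambda\operatorname{Id}+\tfrac12J^tJ,\label{E1}\\
\sum_{i,j}\omega(e_i,e_j)[e_i,e_j]_\fb=0,\label{E2}\\
\tfrac14\|J\|^2=\lambda+\frac{\alpha^2}{m}.\label{E3}
\end{gather}
These are the components of \eqref{QE} on $\fb\times\fb$, $\fb\times\bR z$ and $\bR z\times\bR z$.

Assume that they hold and that $S$ is not flat. The scalar curvature of $S$ is $\lambda\dim\fb+\frac14\|J\|^2$, so $\lambda<0$ by Theorem~\ref{thm:DM}. Write $\lambda=-\frac12c^2$ with $c>0$. Then \eqref{E3} gives $m>0$.

In the next two lemmas all brackets are those of $\fb$. We extend all tensors complex multilinearly to $\fb_\bC$. Norms and orthogonal complements refer to the Hermitian product $(x,y)=\ip{x}{\bar y}$. The idea of comparing the Ricci curvatures of two vectors whose bracket in $\fs$ has a central component comes from the use of Kirillov's lemma in \cite{Val}. Complexification makes it available for all solvable algebras.

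\begin{lemma}\label{lem:ideal}
If $y$ spans an ideal of $\fb_\bC$, then $y^\perp$ is a subalgebra of $\fb_\bC$.
\end{lemma}
\begin{proof}
Let $x\in\fb_\bC$ be any unit vector, and complete it to a unitary basis $x,f_2,f_3,\dots$. Let $A_x$ be the compression of $\ad_x$ to $x^\perp$, and put
\[
\Delta(x)=\frac14\sum_{i,j\geq2}|([f_i,f_j],x)|^2.
\]
Thus $\Delta(x)=0$ if and only if $x^\perp$ is a subalgebra. In formula \eqref{ricci} for $\Ric_\fb(x,\bar x)$, the first and third terms are Hermitian norms and can be computed in this basis. The contributions $|([x,f_j],x)|^2$ cancel, and we get
\[
\Ric_\fb(x,\bar x)=\Delta(x)-\frac12\|A_x\|^2-\frac12\tr(\ad_x\ad_{\bar x}).
\]
By Lie's theorem, $\ad_x$ and $\ad_{\bar x}$ are simultaneously triangularizable. Their spectra are complex conjugate. As $\ad_xx=0$, the eigenvalues $\alpha_j$ of $\ad_x$ are $0$ and those of $A_x$. The Cauchy--Schwarz and Schur inequalities give
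\[
|\tr(\ad_x\ad_{\bar x})|\leq\sum_j|\alpha_j|^2\leq\|A_x\|^2.
\]
Together with \eqref{E1}, this shows that
\begin{equation}\label{key}
|Jx|^2\leq c^2+2\Delta(x),\qquad\text{with equality if }A_x=0.
\end{equation}

Now normalize $|y|=1$ and write $[u,y]=\chi(u)y$. Then $A_y=0$, so $|Jy|^2=c^2+2\Delta(y)>0$. By \eqref{cocycle},
\begin{equation}\label{chi}
\omega(y,[u,v])=\chi(v)\omega(y,u)-\chi(u)\omega(y,v).
\end{equation}
Hence $\ker\omega(y,\cdot)$ is a subalgebra. It equals $x^\perp$ for the unit vector $x=J\bar y/|Jy|$. So $\Delta(x)=0$, and \eqref{key} gives
\[
c\geq|Jx|\geq|(Jx,\bar y)|=|Jy|.
\]
Therefore $\Delta(y)=0$.
\end{proof}

\begin{lemma}\label{lem:split}
The ideal $\fv=[\fb,\fb]$ and its orthogonal complement $\fa$ are Abelian subalgebras of $\fb$. The operators $\psi(a)=\ad_a|_\fv$, $a\in\fa$, commute and are normal, and $\omega(\fa,\fv)=0$.
\end{lemma}
\begin{proof}
Let $V$ be the sum of all one-dimensional ideals of $\fb_\bC$. It is an Abelian ideal, since distinct one-dimensional ideals commute. By Lie's theorem, every non-zero ideal of $\fb_\bC$ contains a one-dimensional ideal of $\fb_\bC$.

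By Lemma~\ref{lem:ideal}, $V^\perp$ is an intersection of subalgebras, and so is a subalgebra. Commutators act trivially on one-dimensional ideals, so $[V^\perp,V^\perp]$ commutes with $V$. It is therefore an ideal of $\fb_\bC$ contained in $V^\perp$, and hence is zero.

If $y$ spans an ideal, then $V\cap y^\perp$ is an ideal, because it is normalized by $y^\perp$ and commutes with $y$. Intersecting such ideals successively, we obtain a unitary basis of $V$ each of whose vectors spans an ideal. The basis vectors with non-zero weight $\chi$ span $\fv_\bC$. The others are central, and together with $V^\perp$ they span $\fa_\bC$. This proves every assertion except the last.

Let $y\in\fv_\bC$ be one of these basis vectors. Its weight $\chi$ is non-zero on $\fa$. Taking $u,v\in\fa$ in \eqref{chi} shows that $\omega(a,y)=t\chi(a)$ for some $t\in\bC$ and all $a\in\fa$. Let $\{a_i\}$ be an orthonormal basis of $\fa$. Equation \eqref{E2} says that $\sum_i\psi(a_i)(Ja_i)_\fv=0$. Taking the Hermitian product with $y$ gives
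\[
0=\sum_i\chi(a_i)\,(Ja_i,y)=\bar t\sum_i|\chi(a_i)|^2.
\]
So $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Consider any orthogonal semidirect product $\fb=\fa\ltimes_\psi\fv$ of Abelian algebras with all $\psi(a)$ normal and traceless. Formula \eqref{ricci} gives
\begin{equation}\label{ricb}
\Ric_\fb(a,a)=-\|\sym\psi(a)\|^2,\qquad\Ric_\fb(a,v)=0,\qquad\Ric_\fb(v,v)=0.
\end{equation}

Suppose $X$ satisfies \eqref{QE}. By Proposition~\ref{prop:central}, $X=\alpha z$ for a central unit vector $z$, so Lemma~\ref{lem:split} applies. In particular $J$ preserves $\fa$ and $\fv$. Put $B=J|_\fa$ and $I=c^{-1}J|_\fv$. Then the brackets of $\fs$ are \eqref{brackets}. By \eqref{ricb}, equation \eqref{E1} says precisely that $I^tI=\operatorname{Id}$ and that (iii) holds. Equation \eqref{cocycle} says precisely that $\psi(a)^tI+I\psi(a)=0$. Finally, \eqref{E3} gives the value of $\alpha$ in (iv).

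Conversely, given (i)--(iv), the same computations verify \eqref{E1} and \eqref{E3}. Equation \eqref{E2} holds because $\omega(\fa,\fv)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
A non-Abelian nilpotent group has no flat left-invariant metric \cite[Theorem 2.4]{Milnor}, so Theorem~\ref{thm:class} applies. Each $\psi(a)$ is normal and nilpotent, hence zero. By (iii), $c^{-1}B\oplus I$ is an orthogonal complex structure on $z^\perp$, which gives the required basis. The converse is the case $\fa=0$ of the theorem.
\end{proof}

\begin{rmk}\label{rmk:nonstandard}
Any data satisfying (i)--(iii), with $\fa\oplus\fv\ne0$, define a non-flat unimodular solvable metric Lie algebra. For example, take $\fa=\bR^2$ and $\fv=\bR^4$, with orthonormal basis $x_1,Ix_1,x_2,Ix_2$. Let
\[
\psi(a)=t\diag(a_1,-a_1,a_2,-a_2),\qquad Ba=b\,(-a_2,a_1),\qquad4t^2+b^2=c^2.
\]
If $tb\neq0$, the nilradical is $\fv\oplus\bR z$, and its orthogonal complement is not Abelian. So the standardness proved in \cite{Val} does depend on the normality of $\ad_a$ on all of $\fs$.
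\end{rmk}

\begin{rmk}
On a flat Lie group of dimension at least two, the only global solution is $X=0$, with $\lambda=0$. This follows by applying Theorem~\ref{thm:homog} to the Euclidean universal cover.
\end{rmk}

\section{The case when \texorpdfstring{$S$}{S} is not unimodular}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $k=n-3\geq2$. Take an orthonormal basis $a_1,a_2,z,e_1,\dots,e_k$, and identify $\fa=\operatorname{span}(a_1,a_2)$ with $\bR^2$. For $c\in\bR$ and $\mu,\tau_1,\dots,\tau_k\in\fa$, define a solvable Lie algebra by
\[
[a_1,a_2]=cz,\qquad[a,z]=\ip\mu az,\qquad[a,e_j]=\ip{\tau_j}{a}e_j\qquad(a\in\fa),
\]
with $z,e_1,\dots,e_k$ commuting. Then $H=\mu+\sum_j\tau_j$. Let $X=mf+\beta z$ with $f\in\fa$, and put $Z=H+mf$. By \eqref{ricci}, the non-trivial components of \eqref{QE} are
\begin{gather}
\mu\otimes\mu+\sum_j\tau_j\otimes\tau_j+mf\otimes f=-\big(\lambda+\tfrac12c^2\big)\operatorname{Id},\label{aa}\\
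c\det(a,\mu+Z)=\beta\ip{2f-\mu}{a}\quad\text{for all }a\in\fa,\label{az}\\
\tfrac12c^2-\ip\mu Z-\frac{\beta^2}{m}=\lambda,\qquad-\ip{\tau_j}{Z}=\lambda.\label{zz}
\end{gather}
We look for a solution of the form
\[
\mu=(1-\rho\epsilon,\ s),\quad f=\Big(1-\epsilon,\ -\frac{\rho s}{m}\Big),\quad\tau_j=(1,t_j),\quad\sum_jt_j=(\rho-1)s,
\]
with $\rho>0$ and small $\epsilon>0$. Put
\[
\ell=k+m+1-(\rho+m)\epsilon,\qquad C=\rho+m-(\rho^2+m)\epsilon,\qquad P=1+(\rho-2)\epsilon.
\]
Then $Z=(\ell,0)$. Define $\lambda$, $c>0$, $\beta>0$ and $s$ by
\[
\lambda=-\ell,\qquad c^2=2\epsilon C,\qquad\beta^2=m\epsilon(C+\rho\ell),\qquad s=\frac{\beta P}{c}.
\]
Substitution verifies \eqref{zz}, the $(1,1)$ and $(1,2)$ entries of \eqref{aa}, and \eqref{az} for $a=a_1$. For $a=a_2$, equation \eqref{az} becomes
\[
\Phi(\rho,\epsilon):=(C+\rho\ell)P(m+2\rho)-2C(1-\rho\epsilon+\ell)=0.
\]
The $(2,2)$ entry of \eqref{aa} is $\sum_jt_j^2=\ell-\epsilon C-s^2(1+\rho^2/m)$. Since $k\geq2$, there are real $t_j$, not all equal, with the prescribed sum and sum of squares, provided that
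\[
\Theta(\rho,\epsilon):=\ell-\epsilon C-s^2\Big(1+\frac{\rho^2}{m}+\frac{(\rho-1)^2}{k}\Big)>0.
\]
Here $s^2=m(C+\rho\ell)P^2/(2C)$, so $\Theta$ extends smoothly to $\epsilon=0$.

Write $d=k+m+2$ and $\rho=1+\delta$. Then
\[
\Phi(\rho,0)=(m+d\rho)(m+2\rho)-2d(m+\rho)=2d\delta^2+\big((m+2)d+2m\big)\delta-mk.
\]
This has a simple root with $0<\delta<k/d$. At that root $s^2=md/(m+2\rho)$, and
\[
(m+2\rho)\,\Theta(\rho,0)=k-2\delta-\frac{d(k+m)}{k}\delta^2>k-\frac{2k}{d}-\frac{k(k+m)}{d}=0.
\]
By the implicit function theorem, for every small $\epsilon>0$ there is a $\rho$ with $\Phi=0$ and $\Theta>0$. This gives a solution of \eqref{QE}.

The field $X$ is not closed, because $\ip{X}{[a_1,a_2]}=\beta c\neq0$. The $\tau_j$ span $\fa$ and $f\neq0$, so $\ip{[X,e_j]}{e_j}=m\ip{f}{\tau_j}$ is non-zero for some $j$. Hence $X$ is not Killing.
\end{proof}

\end{document}
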